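# High-dimensional random dynamical systems under periodic drive: exact synchronization threshold, resonance, and maximal Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic input can suppress chaos in a high-dimensional random dynamical system. For systems with Gaussian non-reciprocal forces, Fournier and Urbani computed the maximal Lyapunov exponent (MLE) explicitly without periodic input, and located the synchronization transition numerically. We treat the driven problem analytically, through the stationary equations of dynamical mean field theory. For polynomial covariances and a broad class of monotone confinements, we prove that the critical amplitude decreases from its static value with an $\omega^{2/3}$ cusp and grows linearly at high frequency. A resonant frequency therefore exists in every such model. For the quadratic model we give an exact variational formula for the phase boundary, construct a chaotic state on one side of it, and prove that the synchronized state is the only stationary state on the other. The MLE has a kink at the transition, with slope ratio $5/8$ at every frequency. At high frequency we obtain it in closed form throughout both phases.

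## 1 Introduction

Large systems with random non-reciprocal interactions, such as recurrent neural networks, often sustain chaotic activity. They can follow a signal reliably only if the signal suppresses this activity. For a periodic signal this raises three questions.

1. **Location of the transition.** Which amplitudes and frequencies synchronize the system, and can chaos persist beyond the threshold?
2. **Origin of the resonance.** Why is the threshold lowest at a non-zero frequency, although the system has no intrinsic oscillation?
3. **Strength of chaos.** How does the MLE depend on the drive?

**Related literature --** The dynamical mean field theory (DMFT) of chaotic networks, and the reduction of the MLE to a Schrödinger problem, go back to [2, 3]. Rajan, Abbott and Sompolinsky [4] added a periodic input with random phases. They identified a periodic and a chaotic solution, discussed their linear stability, and found the resonance by solving the DMFT numerically. White and colored noise inputs are treated in [5, 6], and full Lyapunov spectra of random networks in [7, 8].

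The closest work is that of Fournier and Urbani [1], which builds on [9] and is extended to partially reciprocal forces in [10]. It gives an explicit MLE for the quadratic model when the input is absent or constant. With periodic drive, it reduces the steady state to a forced Duffing equation, leaves that equation unsolved, and extracts the phase boundary from numerical integration of the two-time DMFT. It does not compute the driven MLE.

We borrow several ideas from nonlinear analysis: minimal solutions of convex problems [11], the Ambrosetti–Prodi fold for periodic equations [12], minimax formulas for folds [13], and corner layers of the kind studied in [14]. We combine them with the fact that a correlation function is positive definite.

**Our contribution --**

- For any polynomial covariance and any stationary input, at most one stationary state has a non-positive MLE (Result 1).
- We derive the low- and high-frequency laws of the threshold and prove that the resonance exists (Result 2).
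- For the quadratic model we determine the phase diagram exactly and rule out coexistence (Result 3).
- We compute the MLE on both sides of the transition (Result 4), and in both phases at high frequency (Result 5). The second formula reduces to the undriven one of [1] at zero amplitude.

We take from [1] the stationary DMFT equation and the two-replica equation for the MLE. Our results are proved for these equations. Like [1], we do not prove that the time-dependent dynamics relaxes to a stationary state.

**Structure of the manuscript --** Sections 2 and 3 set up the models and the DMFT. Section 4 classifies the steady states, Section 5 derives the phase diagrams, and Section 6 computes the MLE.

## 2 Models

### 2.1 The general class

We study the driven system of [1],

$$\partial_t x_i=-\hat\mu\big(|\mathbf x|^2/N\big)\,x_i+g\,r_i(\mathbf x)+I\cos(\omega t+\theta_i),\qquad i=1,\dots,N. \tag{2.1}$$

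The phases $\theta_i$ are independent and uniform. The $r_i$ are centered Gaussian fields with $\mathbb E[r_i(\mathbf x)r_j(\mathbf y)]=\delta_{ij}f(\mathbf x\cdot\mathbf y/N)$. We write

$$F(z)=g^2f(z)=\sum_{n=1}^d a_nz^n,\qquad a_n\ge0,\quad a_d>0,\quad d\ge2 .$$

We assume that $\hat\mu$ is $C^1$, with $\hat\mu(0)\ge0$ and $\hat\mu'>0$. We also assume that

$$\Phi(z)=\hat\mu(z)^2-F'(z)$$

is negative at $z=0$, tends to $+\infty$, and has a single positive zero $C_s$, with $\Phi'(C_s)>0$. Thus the origin is unstable without drive, and confinement dominates at large norm. We set $\mu_s=\hat\mu(C_s)$.

### 2.2 The simplest model

The model used for the driven phase diagram in [1] is

$$F(z)=az+bz^2,\qquad \hat\mu(z)=z,\qquad a=g^2g_1^2>0,\quad b=2g^2g_2^2>0. \tag{2.2}$$

It satisfies the assumptions above, with $C_s=b+\sqrt{a+b^2}$.

## 3 Dynamical mean field theory

### 3.1 Stationary equations and the MLE

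Let $k=I^2/2$, $K(\tau)=k\cos\omega\tau$ and $T=2\pi/\omega$. Brackets $\langle\cdot\rangle$ denote averages over a period. For $N\to\infty$, the stationary correlation function obeys [1]

$$(\mu^2-\partial_\tau^2)\,c=F(c)+K, \tag{3.1}$$

$$\mu=\hat\mu(c(0)). \tag{3.2}$$

A *solution* is a real positive-definite function solving (3.1) at a given $\mu>0$. A *state* is a solution that also satisfies (3.2). Equivalently to (3.1), $c=G_\mu*(F(c)+K)$ with $G_\mu(\tau)=e^{-\mu|\tau|}/2\mu$.

Two replicas receive the same drive, so it cancels from their difference. The equation of [1] for the covariance $\tilde D$ of an infinitesimal difference is therefore unchanged:

$$(\partial_t+\mu)(\partial_{t'}+\mu)\tilde D=F'(c(t-t'))\,\tilde D+\delta(t)\delta(t').$$

Separating $t+t'$ from $t-t'$ gives the MLE,

$$\Lambda_0=-\mu+\sqrt{\mu^2-\varepsilon_0},\qquad \varepsilon_0=\inf\operatorname{spec}H_c,\qquad H_c=-\partial_\tau^2+\mu^2-F'(c(\tau)), \tag{3.3}$$

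where $H_c$ acts on $L^2(\mathbb R)$. We call a solution *stable*, *marginal* or *unstable* when $\varepsilon_0>0$, $\varepsilon_0=0$ or $\varepsilon_0<0$. An unstable state has $\Lambda_0>0$ and is chaotic.

### 3.2 Consequences of positive definiteness

Write $u\succeq0$ if $u$ is real, continuous and positive definite, that is, the Fourier transform of an even positive measure. Write $u\succeq u'$ if $u-u'\succeq0$. We use three standard groups of facts.

**(P1)** Sums, products, locally uniform limits and convolution with $G_\mu$ preserve $u\succeq0$. Hence $F$ and $F'$ preserve the order on this cone, and $G_\mu*u$ decreases in the order as $\mu$ grows. The integral of $u\succeq0$ against a centered Gaussian is non-negative.

**(P2)** If $u\succeq0$, then $|u|\le u(0)$ and $u(\tau)\ge u(0)-|u''(0)|\tau^2/2$. Moreover,

$$|u(\tau+L)-u(\tau)|^2\le2u(0)\,[u(0)-u(L)]. \tag{3.4}$$

**(P3)** If $c\succeq0$ is periodic, $\varepsilon_0$ is a simple periodic eigenvalue with an even positive eigenfunction $\varphi$. Replacing Fourier coefficients by their moduli does not raise the energy, so $\varphi\succeq0$. Consequently $\varphi\le\varphi(0)$, and $\varepsilon_0$ decreases when $c$ increases in the order. If $\varepsilon_0+\eta>0$, the Trotter formula shows that $(H_c+\eta)^{-1}$ preserves both pointwise positivity and positive definiteness.

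Put $C_0=c(0)$. By (P2) and a wide Gaussian trial function,

$$\mu^2-F'(C_0)\le\varepsilon_0\le\mu^2-a_1. \tag{3.5}$$

Applying (P2) to $F'(c)$ bounds $H_c$ from above by a harmonic oscillator. For a marginal solution this gives

$$0\le F'(C_0)-\mu^2\le\big[\tfrac12F''(C_0)\,|c''(0)|\big]^{1/2}. \tag{3.6}$$

Finally, let $\zeta=e^{-\tau^2/R^2}$. For bounded $w$ with bounded derivatives,

$$\int\zeta w\,H_c(\zeta w)=\int\zeta^2\,wH_cw+\int\zeta'^2w^2=\int\zeta^2\,wH_cw+O(1/R). \tag{3.7}$$

## 4 Steady state dynamics

### 4.1 Uniqueness of the non-chaotic state

**Result 1.** *Let $K\succeq0$ be arbitrary. If (3.1) has a solution, it has a least one $p_\mu$ for the order $\succeq$, and every other solution is unstable. At most one state has $\Lambda_0\le0$. It is $T$-periodic if $K$ is.*

**The least solution --** Iterate $u\mapsto G_\mu*(F(u)+K)$ from $u=0$. By (P1), the iterates increase and stay below any solution. By (P2), they converge uniformly. The limit $p=p_\mu$ is the least solution, and it inherits the period of $K$.

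**Instability of the other solutions --** Let $c=p+w$ with $w\succeq0$ and $w\ne0$. Taylor's formula gives

$$-H_cw=\sum_{j\ge2}\frac{j-1}{j!}F^{(j)}(p)\,w^j\succeq(d-1)a_dw^d,\qquad w\succeq a_d\,G_\mu*w^d .$$

Set $q=(d-1)a_dw^{d+1}$ if $d$ is odd, and $q=(d-1)a_d^2\,w^d\,(G_\mu*w^d)$ if $d$ is even. In both cases $-wH_cw\succeq q$, while $q\ge0$ pointwise and $q(0)>0$. By (P1), the right side of (3.7) is at most $-\int\zeta^2q+O(1/R)$. This is negative for large $R$, so $\varepsilon_0<0$.

**Self-consistency --** A state with $\Lambda_0\le0$ is therefore some $p_\mu$. Since $p_\mu(0)$ is non-increasing in $\mu$, the equation $\mu=\hat\mu(p_\mu(0))$ has at most one root. This proves Result 1.

### 4.2 The stable branch

Let $K=\sum_{j=1}^Jk_j\cos j\omega\tau$ with $k_j\ge0$. Suppose that $p$ is stable at $(\mu,K)$. If we increase $\mu$ or decrease the $k_j$, the iteration stays below $p$. By (P3), the new least solution is again stable.

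The stable set is also open. Replace $\mu^2$ by $\mu^2-\eta$ and each $k_j$ by $k_j+\eta$. Then $p+w$ is a solution if

$$w=H_p^{-1}\Big[\eta(p+w)+\eta\sum_j\cos j\omega\tau+F(p+w)-F(p)-F'(p)w\Big].$$

For small $\eta$, this map is a contraction on a sup-norm ball of radius $O(\eta)$, and it preserves $w\succeq0$. It yields a stable solution, which dominates the least solutions at all nearby parameters. As these parameters approach $(\mu,K)$, any limit of their least solutions has $\varepsilon_0\ge0$, so it equals $p$. Thus $p$ depends continuously on $(\mu,K)$.

For large $\mu$ the iteration stays below $1$, and (3.5) gives stability. Hence $p_\mu$ is stable exactly on a half-line $\mu>\mu_c(K)$, with $\mu_c^2\ge a_1>0$. If $p_\mu$ stays bounded as $\mu\downarrow\mu_c$, it converges to a marginal solution.

On this half-line, $\mu-\hat\mu(p_\mu(0))$ is continuous, strictly increasing and eventually positive. Therefore

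$$\text{a stable state exists}\iff\lim_{\mu\downarrow\mu_c}\hat\mu(p_\mu(0))>\mu_c, \tag{4.1}$$

and such a state survives small changes of $K$.

**Superposed signals --** It is observed empirically in [1] that a two-mode drive gives chaos when one mode cannot synchronize the system alone. For stationary states this cannot be a general rule, since a sufficiently weak second commensurate mode never destroys a stable state.

**Shape of the solution --** From now on $K=k\cos\omega\tau$ with $k>0$. Differentiating (3.1) gives $H_c(-c')=k\omega\sin\omega\tau$. For a stable or marginal solution, $c'$ vanishes at $0$ and $T/2$, and $H_c$ is strictly positive on this interval with Dirichlet conditions. By the maximum principle, $c$ is strictly decreasing on $(0,T/2)$.

## 5 Phase diagrams

### 5.1 Resonance in the general class

Let $I_-(\omega)$ be the smallest amplitude that admits a state with $\Lambda_0\le0$. Let $I_+(\omega)$ be the largest amplitude that admits no stable state. Below $I_-$ every state is chaotic, and above $I_+$ there is a stable synchronized state. Put $k_s=C_sF'(C_s)-F(C_s)>0$ and $I_s=\sqrt{2k_s}$.

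**Result 2.** *We have $0<I_-\le I_+<\infty$. As $\omega\to0$,*

$$I_\pm(\omega)=I_s\big[1-V_0\,\Gamma\,\omega^{2/3}+o(\omega^{2/3})\big],\qquad \Gamma=\frac{2C_s\mu_s\hat\mu'(C_s)}{k_s\Phi'(C_s)}\Big(\frac{k_sF''(C_s)}4\Big)^{1/3}, \tag{5.1}$$

*where $V_0>0$ is a model-independent constant defined by (5.4) below. As $\omega\to\infty$, $I_\pm/\omega$ stays between two positive constants. Consequently $I_-$ attains its minimum at a finite non-zero frequency.*

**Existence of the thresholds --** By (3.5), a state with $\Lambda_0\le0$ has $C_0\ge C_{\min}=\hat\mu^{-1}(\sqrt{a_1})>0$. Since $c''(0)\le0$, it also has $\mu^2C_0\le F(C_0)+k$, and hence $C_0\Phi(C_0)\le k$. These states therefore form a compact set when $k$ is bounded and $\omega$ lies in a compact subset of $(0,\infty)$.

They cannot accumulate at $k=0$. The limit would be a non-zero solution with $\varepsilon_0\ge0$, whereas the least solution at $k=0$ is zero.

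Now suppose that no stable state exists. By (4.1), the branch stays bounded and ends at a marginal solution $p$ with $\hat\mu(p(0))^2\le\mu_c^2\le F'(p(0))$. Thus $p(0)\le C_s$ and $\mu_c\le\mu_s$. The first Fourier coefficient of $p$ is at least $k/(\mu_c^2+\omega^2)$ and at most $p(0)$, so

$$k\le(\mu_s^2+\omega^2)\,C_s. \tag{5.2}$$

By compactness and the openness shown in Sec. 4.2, the amplitudes $I_\pm$ exist and each carries a marginal state. It remains to study marginal states. By (3.5), they satisfy $C_{\min}\le C_0\le C_s$.

**High frequency --** Equation (5.2) gives the upper bound. The Fourier series of (3.1) gives $c-\langle c\rangle=O((1+k)/\omega^2)$. If $k/\omega^2\to0$ along a sequence, $c$ tends to a constant $C_0>0$ along a subsequence. Averaging (3.1) then gives $\mu^2C_0=F(C_0)$, while marginality gives $\mu^2=F'(C_0)$. These are incompatible because $F$ is non-linear, which proves the lower bound.

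**Low frequency: the static limit --** Normalize the ground state by $\varphi(0)=1$. Along a subsequence $\omega\to0$, the pair $(c,\varphi)$ converges locally. The limit $c$ solves an autonomous equation and is bounded and non-increasing for $\tau>0$. Thus $c'$ and $c''$ vanish at infinity.

Both $c'$ and the bounded function $\varphi$ are annihilated by $H_c$. Their Wronskian $c''\varphi-c'\varphi'$ equals $c''(0)$ and vanishes at infinity. Hence $c''(0)=0$ and $c$ is constant. Boundedness and positivity of $\varphi$ then force $\mu^2=F'(C_0)$. We conclude that

$$C_0\to C_s,\qquad k\to k_s,\qquad c''(0)\to0 .$$

**Low frequency: the inner region --** Define $c_1>0$ by $F'(c_1)=\mu^2$, and put $k_1(\mu)=\mu^2c_1-F(c_1)$. Set

$$\gamma=\tfrac12F''(C_s),\qquad\lambda=(\gamma k_s\omega^2/2)^{1/6},\qquad\ell=\max\{\lambda,\ |\gamma c''(0)|^{1/4}\},\qquad V(s)=\frac{\gamma\,[c(s/\ell)-c_1]}{\ell^2}.$$

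Then $\ell\to0$ and $\ell T\to\infty$. By (3.6) and (P2),

$$0\le V(0)\le\tfrac12+o(1),\qquad V(0)-s^2/2\le V(s)\le V(0).$$

Expanding (3.1) around $c_1$ gives, locally uniformly in $s$,

$$V''+V^2=(\lambda/\ell)^6s^2-E+o(1),\qquad E=\gamma(k-k_1)/\ell^4. \tag{5.3}$$

Evaluating at $s=0$ shows that $E$ is bounded.

Suppose that $\lambda/\ell\to0$ along a subsequence. Then $V''(0)=-1$, so the limit solves $V''=-V^2-E$ with $E\ge3/4$. Such a function reaches $-\infty$ at finite $s$, which contradicts the lower bound on $V$.

Hence $\ell/\lambda$ is bounded, and we may use $\lambda$ in place of $\ell$. Every subsequential limit then solves

$$V''+V^2=s^2-E,\qquad\varphi''+2V\varphi=0,\qquad0<\varphi\le\varphi(0)=1, \tag{5.4}$$

with $V$ even, non-increasing for $s>0$, and of at most quadratic growth. A bounded $V$ is incompatible with the first equation. So $V\to-\infty$ and $\varphi$ decays exponentially.

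This problem has only one solution. Given two, subtract their equations and integrate against $\varphi_1$:

$$\int\varphi_1(V_2-V_1)^2=(E_1-E_2)\int\varphi_1 .$$

Exchanging the labels gives $E_1=E_2$, and then $V_1=V_2$.

We define $V_0=V(0)$. It is positive: otherwise $V\le0$, and $\varphi$ would be convex, positive and decaying at both ends.

**Low frequency: the threshold --** We have shown that

$$-\Phi(C_0)=F'(C_0)-\mu^2=2V_0\lambda^2(1+o(1)),\qquad k=k_1(\mu)+O(\lambda^4).$$

The first relation gives $C_0-C_s\simeq-2V_0\lambda^2/\Phi'(C_s)$. Since $dk_1/d(\mu^2)=c_1$, the second gives $k-k_s\simeq2C_s\mu_s\hat\mu'(C_s)(C_0-C_s)$. This is (5.1).

Finally, compactness makes $I_-$ lower semicontinuous. It approaches $I_s$ from below as $\omega\to0$ and diverges as $\omega\to\infty$, so it attains its minimum. This proves Result 2.

The mechanism of the resonance is visible in the proof. A slow drive confines the Schrödinger well to a width of order $\omega^{-1/3}$, which costs a zero-point energy of order $\omega^{2/3}$. This stabilizing effect dominates the $O(\omega^{4/3})$ shift of the fold.

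### 5.2 Phase diagram of the simplest model

For the model (2.2), set $m^2=\mu^2-a$, $M=m^4/4$, $\kappa=bI^2/2$ and $v=bc-m^2/2$. Then (3.1) becomes

$$v''+v^2=M-\kappa\cos\omega\tau,\qquad H_c=-\partial_\tau^2-2v. \tag{5.5}$$

Whenever a solution exists, $m^2\langle p_\mu\rangle=b\langle p_\mu^2\rangle$, so $m^2>0$. Periodic solutions satisfy $\langle v^2\rangle=M$, which bounds $v''$ in $L^1$ over a period. The stable branch $v_M$ therefore stays bounded and ends at a marginal solution $v_*$ at some $M_c>0$.

We write $H_M$ and $H_*$ for the corresponding operators, $\varepsilon$ for the ground energy of $H_M$, and $\varphi$ for the ground state of $H_*$. Define

$$m_c^2=2\sqrt{M_c},\qquad\mu_c=\sqrt{a+m_c^2},\qquad D=b\,[p_{\mu_c}(0)-\mu_c]=\sqrt{M_c}+v_*(0)-b\mu_c .$$

**Result 3.**

*(i) The fold is given by*

$$M_c=\max_{\psi>0}\frac{\big\langle\kappa\psi\cos\omega\tau-\psi''^2/4\psi\big\rangle}{\langle\psi\rangle}=\min_u\max_\tau\,\big(u''+u^2+\kappa\cos\omega\tau\big), \tag{5.6}$$

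*over smooth $T$-periodic functions. The maximizer is $\varphi$, up to normalization, and $v_*=-\varphi''/2\varphi$.*

*(ii) If $D\ge0$, there is exactly one state. It is $T$-periodic, with $\Lambda_0<0$ if $D>0$ and $\Lambda_0=0$ if $D=0$.*

*(iii) If $D<0$, every state has $\Lambda_0>0$. At least one of them satisfies $c-p_\mu\to0$ as $\tau\to\infty$, and it has $\Delta C=c(0)-c(T)>0$.*

*(iv) If $a\ge b^2/4$, then $D$ has a single, simple zero $I_c(\omega)=I_-=I_+$ as a function of $I$.*

The condition in (iv) covers the choice $g_1=g_2=1$ of [1] for all $g\le1$.

We call a non-least state with $c-p_\mu\to0$ a *decorrelating state*. These have the form observed numerically in the chaotic phase in [1, 4].

**The variational formula --** Multiply the equation for $v_*$ by $\psi>0$, average, and use $v_*\psi''+v_*^2\psi\ge-\psi''^2/4\psi$. Equality holds exactly when $\psi''=-2v_*\psi$. This gives the first formula.

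For any periodic $u$, integration by parts gives

$$\big\langle\varphi\,(u''+u^2+\kappa\cos\omega\tau)\big\rangle=M_c\langle\varphi\rangle+\big\langle\varphi\,(u-v_*)^2\big\rangle. \tag{5.7}$$

This proves the second formula. It also shows that no solution exists for $M<M_c$.

**The phase boundary --** Equation (5.5) is invariant under $v(\tau)\to l^2v(l\tau)$, with $(M,\kappa,\omega)\to(l^4M,l^4\kappa,l\omega)$. The boundary thus depends on two functions of $\Omega=\omega/m$ that contain no model parameter:

$$A(\Omega)=\min_\psi\frac{\langle\psi+\Omega^4\psi_{\theta\theta}^2/\psi\rangle}{4\langle\psi\cos\theta\rangle},\qquad U(\Omega)=\frac12-\frac{\Omega^2\psi_{\theta\theta}(0)}{2\psi(0)}.$$

The minimum runs over positive $2\pi$-periodic $\psi$ with $\langle\psi\cos\theta\rangle>0$, and $U$ is evaluated at the minimizer. At the fold, $\kappa=Am_c^4$ and $bp_{\mu_c}(0)=Um_c^2$. Hence $D=0$ is the curve

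$$\boxed{\ \mu=\frac{b+\sqrt{b^2+4aU^2}}{2U},\qquad m^2=\frac{b\mu}U,\qquad\omega=m\Omega,\qquad I=m^2\sqrt{\frac{2A}b}\ } \tag{5.8}$$

parametrized by $\Omega>0$.

#### 5.2.1 Four estimates

For $M>M_c$, put $\delta=M-M_c$ and $e=v_*-v_M$.

**(E1) $U<4/3$ --** By scaling, take $m_c=1$, so that $\langle v_*^2\rangle=1/4$ and $U=1/2+v_*(0)$. Write $v_*=-x/2+\sum_{n\ge1}v_n\cos n\omega\tau$, with $v_n\ge0$. A constant trial function gives $x\ge0$, and Parseval's identity gives $v_1^2\le(1-x^2)/2$. The Fourier series of (5.5) reads

$$n^2\omega^2v_n=2\langle v_*^2\cos n\omega\tau\rangle+\kappa\,\delta_{n1}. \tag{5.9}$$

If $\omega^2\ge3$, use $v_n\le1/(2n^2\omega^2)$ for $n\ge2$. Then

$$v_*(0)\le\frac1{\sqrt2}+\frac{\pi^2/6-1}6<\frac56 .$$

If $\omega^2\le3$, use $2\langle v_*^2\cos\omega\tau\rangle\ge-xv_1$. Then

$$\kappa\le(3+x)\sqrt{\frac{1-x^2}2}\le\frac{3+x-3x^2/2}{\sqrt2}\le\frac{19}{6\sqrt2}<\frac94 .$$

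Equation (3.6) reads $4v_*(0)^2\le v_*(0)^2+\kappa-1/4$. So $v_*(0)<\sqrt{2/3}<5/6$ in this case too.

**(E2) $\varphi(0)^2\langle\varphi\rangle\le3\langle\varphi^3\rangle$ --** On $(0,T/2)$, $v_*$ decreases, so $\varphi''$ is first negative and then positive. Hence $\varphi$ decreases from $\varphi_0=\varphi(0)$ to $\varphi_1=\varphi(T/2)$.

As a function of $\varphi^2$, the quantity $\varphi'^2$ has derivative $-2v_*$, so it is concave. It vanishes at $\varphi_1^2$. Therefore $|d\tau|=h(\varphi)\,d\varphi/\sqrt{\varphi^2-\varphi_1^2}$ with $h$ positive and non-decreasing. A direct integration gives

$$\int_{\varphi_1}^{\varphi_0}\frac{\varphi\,(3\varphi^2-\varphi_0^2)}{\sqrt{\varphi^2-\varphi_1^2}}\,d\varphi=2\varphi_1^2\sqrt{\varphi_0^2-\varphi_1^2}>0 .$$

The integrand changes sign at most once, from negative to positive. Inserting $h$ therefore keeps the integral positive, which is the claim.

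**(E3) $0<e\le\sqrt{3\delta}$ and $\varepsilon\ge2\sqrt\delta$ --** Subtracting the equations for $v_*$ and $v_M$ gives

$$\tfrac12(H_*+H_M)\,e=\delta,\qquad H_*e=\delta-e^2,\qquad H_Me=\delta+e^2. \tag{5.10}$$

The first operator is strictly positive, so $e>0$. Differentiating gives $\tfrac12(H_*+H_M)e'=(v_*'+v_M')e<0$ on $(0,T/2)$, so $e$ decreases there.

The second equation reads $(\varphi^2(e/\varphi)')'=\varphi(e^2-\delta)$. The flux $\varphi^2(e/\varphi)'$ vanishes at both ends, and its derivative is first positive and then negative. So $e/\varphi$ increases. Using (E2),

$$\delta\langle\varphi\rangle=\langle\varphi e^2\rangle\ge e(0)^2\,\frac{\langle\varphi^3\rangle}{\varphi(0)^2}\ge\frac{e(0)^2\langle\varphi\rangle}3 .$$

The third equation gives $H_Me\ge2\sqrt\delta\,e$. Pairing with the ground state of $H_M$ yields $\varepsilon\ge2\sqrt\delta$.

**(E4) A non-least solution has $M>M_c$ and $w(0)\ge\varepsilon$ --** Here $w=v-v_M\succeq0$, and it satisfies

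$$H_Mw=w^2. \tag{5.11}$$

At $M=M_c$, this makes $w/\varphi$ a bounded concave function of $\int d\tau/\varphi^2$ on the whole line. It is then constant, and $w=0$.

For $M>M_c$, we have $w=H_M^{-1}w^2>0$. Inserting $wH_Mw\le w(0)\,w^2$ in (3.7) and letting $R\to\infty$ gives $\varepsilon\le w(0)$.

#### 5.2.2 Absence of coexistence

Consider a state that is not a least solution, and write $m=m_c(1+t)$. By (E4), $t>0$, and $\sqrt\delta\ge m_c^2\sqrt t$. By (E3) and (E4),

$$b\mu=\frac{m^2}2+v_*(0)-e(0)+w(0)\ge m_c^2\Big[U+t+\frac{t^2}2+(2-\sqrt3)\sqrt t\Big].$$

Since $a>0$, we also have $b\mu\le b\mu_c(1+t)=(Um_c^2-D)(1+t)$. The arithmetic–geometric mean inequality gives $\sqrt t/8+\sqrt t/8+t^2/2\ge t/2$. Together with (E1), this yields

$$-D\,(1+t)\ge\big(\tfrac74-\sqrt3\big)\,m_c^2\sqrt t>0. \tag{5.12}$$

Such a state therefore requires $D<0$.

A state equal to a least solution exists exactly when $D\ge0$, by Sec. 4.2. With Result 1, this proves (ii) and the first statement of (iii).

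#### 5.2.3 Existence of a decorrelating state

Let $D<0$. We need a decaying solution $w\succeq0$ of (5.11) with

$$w(0)=r(\mu):=b\,[\mu-p_\mu(0)] .$$

The function $r$ is continuous and increasing, and $r(\mu_c)=-D>0$. By (3.5), we can choose $\mu_+>\mu_c$ with $\varepsilon(\mu_+)>r(\mu_+)$.

**A regularized problem --** Let $\mathcal Z$ be the set of functions $z\succeq0$ such that

$$z(0)=1,\qquad z(\tau)\ge\max(0,\,1-Q\tau^2/2),\qquad z(\tau+T)\le z(\tau)\ \text{ for }\tau\ge-T/2 .$$

This set is convex. By (3.4), it is compact for locally uniform convergence. For $0<\eta\le1$, $z\in\mathcal Z$ and $\mu\in[\mu_c,\mu_+]$, put

$$y=(H_M+\eta)^{-1}\big(e^{-\eta\tau^2}z^2\big).$$

By (P3), $y$ is positive and positive definite, and it decays at infinity. The difference $y(\tau)-y(\tau+T)$ vanishes at $-T/2$ by evenness. It solves the same equation with a non-negative source for $\tau>-T/2$, so it is non-negative there.

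Compare the resolvent with that of a constant potential, and use $z\ge1/2$ on $|\tau|\le Q^{-1/2}$. This gives $y(0)\ge c_2Q^{-1/2}$ for $Q\ge1$, with $c_2>0$ independent of $Q$, $\eta$ and $\mu$. The equation at $\tau=0$ then gives

$$|y''(0)|/y(0)\le\sqrt Q/c_2+2\sup|v_M| .$$

For a fixed large $Q$ this is at most $Q$, so $y/y(0)\in\mathcal Z$.

Let $\Pi$ be the projection onto $[\mu_c,\mu_+]$. By the Schauder–Tychonoff theorem, the continuous map

$$(z,\mu)\mapsto\Big(y/y(0),\ \Pi\big[\mu+r(\mu)-1/y(0)\big]\Big)$$

has a fixed point $(z_\eta,\mu_\eta)$. The function $w_\eta=z_\eta/y(0)$ is bounded uniformly in $\eta$, decays at infinity, and solves

$$(H_M+\eta)\,w_\eta=e^{-\eta\tau^2}w_\eta^2 .$$

As in (E4), $w_\eta(0)\ge\varepsilon$, which excludes $\mu_\eta=\mu_+$. Thus either $w_\eta(0)=r(\mu_\eta)$, or $\mu_\eta=\mu_c$ and $w_\eta(0)\ge r(\mu_c)$.

**Removing the regularization --** Along a subsequence $\eta\to0$, we obtain a solution $w\succeq0$ of (5.11) with $w(0)\ge r(\mu_c)>0$. By (E4), the limit has $\mu>\mu_c$. The first alternative therefore holds for small $\eta$, and $w(0)=r(\mu)$. So $c=p_\mu+w/b$ is a state.

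**Decay --** The sequence $w(\tau+nT)$ decreases to a periodic solution $w_\infty\ge0$ of (5.11). Suppose that $w_\infty\ne0$. There are two cases.

If $w\ne w_\infty$, then $u=w-w_\infty$ is positive on a half-line and satisfies $(H_M-2w_\infty)u=u^2$. A periodic Schrödinger operator with a positive supersolution on a half-line is non-negative. But testing on $w_\infty$ gives $-\langle w_\infty^3\rangle<0$, a contradiction.

If $w=w_\infty$, then (3.4) gives $\sup_\tau|w_\eta(\tau+T)-w_\eta(\tau)|\to0$. The maxima of $w_\eta$ over successive periods go from at least $\varepsilon-o(1)$ to zero, in steps of size $o(1)$. Translate to a period where the maximum is $\varepsilon/2+o(1)$ and pass to the limit. We obtain a periodic $u\ge0$ with $\max u=\varepsilon/2$ and $H_Mu\le(\varepsilon/2)u$. Pairing with the ground state of $H_M$ gives a contradiction.

Hence $w\to0$. By (3.4), $w(T)<w(0)$, so $\Delta C>0$. This proves (iii).

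#### 5.2.4 A single threshold

Since $\langle\varphi\rangle$ and $\langle\varphi^3\rangle$ are non-zero, the implicit function theorem continues the marginal periodic solution smoothly in $\kappa$. By (5.7), this continuation is $(v_*,M_c)$. The derivative $y=\partial_\kappa v_*$ obeys

$$\big(\varphi^2(y/\varphi)'\big)'=\varphi\,(M_c'-\cos\omega\tau),\qquad\langle\varphi^2y\rangle=0,\qquad M_c'=\frac{\langle\varphi\cos\omega\tau\rangle}{\langle\varphi\rangle}>0 .$$

On $(0,T/2)$, the right side of the first equation is first negative and then positive. So $y/\varphi$ strictly decreases, and the second equation forces $y(0)>0$. We obtain

$$\partial_\kappa D=(\mu_c-b)\,\partial_\kappa\mu_c+y(0),\qquad\partial_\kappa\mu_c>0 .$$

At a zero of $D$, (E1) gives $\mu_c^2-a=b\mu_c/U>3b\mu_c/4$. If $a\ge b^2/4$, this implies $(\mu_c-b)(\mu_c+b/4)>0$, so $\mu_c>b$. Every zero is then a strict upward crossing, and there is only one. This proves (iv).

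## 6 Maximum Lyapunov exponent

We continue with the simplest model.

### 6.1 The Schrödinger problem near the band edge

Let $\psi$ be the ground state of $H_M$, and set $\rho=\psi(0)\langle\psi^2\rangle/\langle\psi^3\rangle$. Consider any sequence of decorrelating states along which $\varepsilon T^2\to0$ and $\max\psi/\min\psi$ stays bounded. We claim that

$$w(0)\simeq\tfrac32\rho\,\varepsilon,\qquad\varepsilon_0\simeq-\tfrac54\varepsilon,\qquad w(0)-w(T)\simeq\tfrac38\rho\,\varepsilon^2T^2\langle\psi^2\rangle\langle\psi^{-2}\rangle, \tag{6.1}$$

where $\simeq$ means that the ratio tends to one.

**Averaging --** Normalize $\langle\psi^2\rangle=1$. Put $w=\varepsilon\psi Y/\langle\psi^3\rangle$ and $ds=(\varepsilon/\langle\psi^{-2}\rangle)^{1/2}\psi^{-2}\,d\tau$. Then (5.11) becomes

$$Y_{ss}=\alpha Y-\beta Y^2,\qquad\alpha=\langle\psi^{-2}\rangle\psi^4,\qquad\beta=\alpha\psi/\langle\psi^3\rangle .$$

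The coefficients are bounded above and below by positive constants. They have mean one in $s$, and their period $s_T=(\varepsilon\langle\psi^{-2}\rangle)^{1/2}T$ tends to zero.

Test the equation against $\chi^4$, where $\chi$ is any translate of a fixed smooth cutoff. Since $Y>0$, the Cauchy–Schwarz inequality bounds $\int\chi^4Y^2$ uniformly. The equation then bounds $Y$ and $Y_s$ uniformly.

Any limit of translates of $Y$ is therefore a bounded non-negative solution of $Y_{ss}=Y-Y^2$. By energy conservation, such a solution never exceeds $3/2$. If it is non-zero and decays at $+\infty$, it is a translate of

$$S(s)=\tfrac32\operatorname{sech}^2(s/2).$$

**Selection of a single bump --** Fix a small level, below $Y(0)$, such that $\alpha-\beta Y$ is uniformly positive whenever $Y$ is below it. This is possible by (E4). Beyond the last crossing of this level, $Y$ decays at a uniform exponential rate. Around that crossing it converges to a translate of $S$.

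Let $L$ be the multiple of $T$ closest to the peak of this last bump. Then $Y\to3/2$ at $\tau=L$, while $Y(0)\le3/2+o(1)$. Since $w(L)\le w(0)$, we get $w(L)/w(0)\to1$.

Equation (3.4) now gives $w(2L)/w(0)\to1$. Because of the exponential decay after the last bump, $s(L)$ must stay bounded. As $Y$ is even, $Y\to S$ uniformly, with uniform exponential tails. This proves the first relation in (6.1).

For the third, write

$$Y(s_T)-Y(0)=\int_0^{s_T}(s_T-s)(\alpha Y-\beta Y^2)\,ds .$$

The coefficients are symmetric about $s_T/2$, and $Y\to3/2$ on this interval. The integral is thus asymptotic to $\tfrac12s_T^2(\tfrac32-\tfrac94)=-\tfrac38s_T^2$.

**The ground state --** Writing the eigenfunction of $H_c$ as $\psi Z$ gives

$$-Z_{ss}+(\alpha-2\beta Y)Z=(\varepsilon_0/\varepsilon)\,\alpha Z .$$

The limiting operator is $-\partial_s^2+1-3\operatorname{sech}^2(s/2)$, the Pöschl–Teller operator that appears in [1]. Its ground state is $\operatorname{sech}^3(s/2)$, with energy $-5/4$.

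Using this function as a trial state gives $\limsup\varepsilon_0/\varepsilon\le-5/4$. The normalized ground states are then bounded in $H^1$ and uniformly exponentially localized. They converge along subsequences to eigenfunctions of the limiting operator, which gives the reverse inequality. This proves (6.1).

### 6.2 The MLE across the transition

**Result 4.** *Fix $\omega$ and let $I$ approach a zero of $D$. With $\rho=\varphi(0)\langle\varphi^2\rangle/\langle\varphi^3\rangle$,*

$$\Lambda_0\simeq\begin{cases}-\dfrac{D}{\rho\,\mu_c}&\text{for the synchronized state, }D>0,\\[2ex]\dfrac58\,\dfrac{|D|}{\rho\,\mu_c}&\text{for every decorrelating state, }D<0.\end{cases} \tag{6.2}$$

*In the second case,*

$$\Delta C\simeq\frac{3T^2\langle\varphi^2\rangle\langle\varphi^{-2}\rangle}{8b\rho}\,D^2. \tag{6.3}$$

Under the condition of Result 3(iv), $D$ vanishes linearly at $I_c$. The MLE then has a kink whose slope ratio is $5/8$, independently of $\omega$, $a$ and $b$. The order parameter $\Delta C$ used in [1] vanishes as $(I_c-I)^2$.

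**Derivation --** We first check that $\delta\to0$. On the synchronized side, $0\le\mu-\mu_c\le D/b$, because $p_\mu(0)$ decreases with $\mu$. On the chaotic side, (3.5) gives $\mu\le C_s$, so $t$ is bounded and (5.12) gives $t\to0$.

By (5.10) and (E3), $H_*e=O(\delta)$. Thus $e=x\varphi+O(\delta)$ for a scalar $x>0$, with $x^2\langle\varphi^3\rangle\simeq\delta\langle\varphi\rangle$. Since $H_M=H_*+2e$, we have $\psi\to\varphi$ and

$$\varepsilon=\frac{2\langle\varphi\psi e\rangle}{\langle\varphi\psi\rangle}\simeq\frac{2x\langle\varphi^3\rangle}{\langle\varphi^2\rangle}.$$

Hence $e(0)\simeq\rho\varepsilon/2$ and $\delta=O(\varepsilon^2)$.

The self-consistency condition (3.2) reads

$$D=e(0)-w(0)+O(\delta).$$

For the synchronized state, $w=0$, so $\varepsilon_0=\varepsilon\simeq2D/\rho$. For a decorrelating state, (6.1) gives $\varepsilon\simeq|D|/\rho$ and $\varepsilon_0\simeq-5|D|/4\rho$. Substituting in (3.3) and (6.1) proves Result 4.

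### 6.3 The MLE in both phases at high frequency

**Result 5.** *Let $\omega\to\infty$ at fixed $B=bI^2/2\omega^2$. Let $B_c$ be the positive root of*

$$\big(1+1/\sqrt2\big)B=b\sqrt{a+\sqrt2B}.$$

*Then $I_\pm/\omega\to\sqrt{2B_c/b}$. Put $X(\mu)=\sqrt{(\mu^2-a)^2-2B^2}$ for $\mu^2\ge a+\sqrt2B$. For $B<B_c$, every decorrelating state satisfies, in the limit,*

$$b\mu=\frac{\mu^2-a}2+B+X,\qquad\Lambda_0=-\mu+\sqrt{\mu^2+\tfrac54X}. \tag{6.4}$$

*For $B>B_c$, the unique state satisfies, in the limit,*

$$b\mu=\frac{\mu^2-a}2+B-\frac X2,\qquad\Lambda_0=-\mu+\sqrt{\mu^2-X}. \tag{6.5}$$

*In each case the equation for $\mu$ has exactly one root.*

**Derivation --** Taking $u=B\cos\omega\tau$ in (5.6) gives $M_c\le B^2$. For bounded $M$, the Fourier equations (5.9), applied to $v_M$, give

$$v_M=\langle v_M\rangle+B\cos\omega\tau+O(\omega^{-2}).$$

In particular $p_{\mu_c}(0)$ is bounded. So is $\mu$ in both phases, since $\mu\le p_{\mu_c}(0)$ for the synchronized state and $\mu\le C_s$ for a chaotic one.

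The potential is bounded and its period tends to zero. After normalization, $\psi\to1$, so $\rho\to1$ and $\varepsilon=-2\langle v_M\rangle+o(1)$. The identity $\langle v_M^2\rangle=M$ then gives $\varepsilon^2=m^4-2B^2+o(1)$, that is, $\varepsilon\to X$.

At the fold, $m_c^2\to\sqrt2B$ and $v_*(0)\to B$. Therefore

$$D\to\big(1+1/\sqrt2\big)B-b\sqrt{a+\sqrt2B}.$$

This convergence is uniform for bounded $B$. With (5.2), it proves the statement on $I_\pm$.

Self-consistency reads $b\mu=m^2/2+B-\varepsilon/2+w(0)+o(1)$. Setting $w=0$ gives (6.5), and using (6.1) gives (6.4).

The right side of the equation for $\mu$ in (6.5) is decreasing, so its root is unique. In (6.4), the right side has derivative at least $3\mu$. It is also at most $(1/2+\sqrt{3/2})m^2<2\mu^2$. Any root therefore has $\mu>b/2$ and is a strict upward crossing, so it too is unique. This proves Result 5.

At $B=0$, (6.4) becomes $\Lambda_0=-\mu+g\sqrt{g_1^2+3g_2^2C_0}$, the formula of [1] for the undriven paramagnetic phase.

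## 7 Conclusions

Positive definiteness makes the driven DMFT equation tractable even though it has no conserved energy. It identifies the synchronized state as the least solution and gives the $\omega^{2/3}$ law behind the resonance for the whole class of Sec. 2.1. For the quadratic model it yields an exact phase boundary with no coexistence region, and it extends the explicit MLE of [1] to driven systems.

Several questions remain open. We have not proved relaxation of the two-time dynamics, or stability against collective perturbations of the norm. We have not proved that the chaotic state is unique, although Results 4 and 5 hold for every decorrelating state. For $a<b^2/4$, the criterion $D\ge0$ and the curve (5.8) remain exact, but we have not shown that each frequency has only one threshold. At finite frequency and away from the transition, the MLE still requires solving (3.1)–(3.3). It would also be interesting to extend the cusp to the firing-rate networks of [4], whose nonlinearity in the DMFT depends on both the variance and the drive.
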